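\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DD}{\mathbf{D}}

\title{Logarithmic divergences and constant curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wong showed that the $L^{(\pm\alpha)}$-divergences induce dually projectively flat geometries of constant curvature $\mp\alpha$ and obey a generalized Pythagorean theorem. He also showed that every such geometry is locally induced by a canonical divergence of this type. We give a short proof of these results and of the underlying duality, for both signs of the curvature at once. It works with a single quantity, the tangent plane of a positive function divided by the function itself. The geometry follows from three elementary identities attached to this ratio, and the Pythagorean theorem from a $2\times2$ determinant. Neither the inverse of the metric nor the theory of affine immersions is needed.
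\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the main result of \cite{W18}, the correspondence between logarithmic divergences and statistical manifolds of constant curvature. We first recall the setting and the existing proofs, and then state the result in full.

\subsection{Background}
Bregman divergences are the canonical divergences of dually flat manifolds \cite{AN00}. Pal and Wong \cite{PW18} discovered that a logarithmic variant on the simplex also satisfies a Pythagorean theorem, although its geometry is curved. Wong \cite{W18} extended it to a family. For $\alpha>0$ and a function $\varphi$ on an open convex set $\Omega\subset\mathbb{R}^d$, the $L^{(\pm\alpha)}$-divergence is
\begin{equation}\label{eq:L}
\DD^{(\pm\alpha)}[\xi:\xi']=\pm\left(\frac1\alpha\log\bigl(1+\alpha D\varphi(\xi')\cdot(\xi-\xi')\bigr)-\varphi(\xi)+\varphi(\xi')\right),
\end{equation}
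where $D$ denotes Euclidean differentiation. The function $e^{\alpha\varphi}$ is concave for the upper sign and convex for the lower sign.

There are three earlier approaches to the geometry of \eqref{eq:L}. The proof in \cite{W18} expresses the metric through the Jacobian of the dual coordinates, inverts it by the Sherman--Morrison formula, and computes the Christoffel symbols. It then verifies the curvature formula and the Pythagorean relation by expansion, with several computations left to the reader.

The second approach is through affine differential geometry. Kurose \cite{K90,K94} realizes a statistical manifold of constant curvature as an affine hypersurface (see also \cite{DNV90}), defines a geometric divergence from the conormal map, and proves a Pythagorean theorem for it. Wong and Yang \cite{WY19} match this divergence with \eqref{eq:L} by an explicit immersion, which they check against the Christoffel symbols of \cite{W18}. They also relate \eqref{eq:L} to a conformal Bregman divergence. The third approach \cite{WY22} derives constant curvature from the curvature of the Kim--McCann metric on a product manifold.

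\subsection{Summary of main results}
As in \cite{WZ22}, we use a signed parameter to treat the two cases together. Throughout,
\[
\DD=\DD^{(\pm\alpha)},\qquad \lambda=\mp\alpha,\qquad \Phi=e^{\alpha\varphi},\qquad c(x,y)=\frac1\alpha\log(1+\alpha x\cdot y).
\]
We regard $\Omega$ as a manifold with points $p,q,r$ and coordinates $\xi_p,\xi_q,\xi_r$. All objects are smooth.

\begin{condition}\label{cond}
{\rm(a)} The matrix $D^2\Phi/\lambda$ is positive definite on $\Omega$.
{\rm(b)} We have $1+\alpha D\varphi(\xi')\cdot(\xi-\xi')>0$ for all $\xi'\in\Omega$ and $\xi\in\Omega\cup\{0\}$.
\end{condition}

This follows from the standing assumptions of \cite[Section 3.3]{W18}. When $\lambda<0$, concavity gives (b) after a translation that puts $0$ in $\Omega$. For either sign, (b) holds after centering the coordinates at any given point and shrinking $\Omega$. Local statements therefore require only (a).

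The next three theorems are Theorems 1--3 of \cite{W18} in their detailed forms. The first supplies the dual coordinates, and the other two are the two directions of the correspondence.

\begin{theorem}[duality]\label{thm:dual}
Under Condition \ref{cond}, the map
\[
\xi\mapsto\eta=\frac{D\varphi(\xi)}{1-\alpha D\varphi(\xi)\cdot\xi}
\]
is a diffeomorphism onto an open set $\Omega'$, and $1+\alpha\xi_q\cdot\eta_p>0$ for all $p,q$. Define $\psi$ on $\Omega'$ by the Fenchel identity $\varphi(\xi)+\psi(\eta)=c(\xi,\eta)$, and let $\Psi=e^{\alpha\psi}$. Then:
\begin{enumerate}
\item[(i)] $\DD[q:p]=\pm\bigl(c(\xi_q,\eta_p)-\varphi(\xi_q)-\psi(\eta_p)\bigr)$.
\item[(ii)] For $\lambda<0$ we have $\varphi(\xi)=\min_{\eta'\in\Omega'}(c(\xi,\eta')-\psi(\eta'))$ and $\psi(\eta)=\min_{\xi'\in\Omega}(c(\xi',\eta)-\varphi(\xi'))$. For $\lambda>0$ the same holds with maxima.
\item[(iii)] The matrix $D^2\Psi/\lambda$ is positive definite, $1-\alpha D\psi\cdot\eta>0$, and $\xi=D\psi/(1-\alpha D\psi\cdot\eta)$. Moreover, $\DD[q:p]$ is the $L^{(\pm\alpha)}$-divergence of $\psi$ evaluated at $[\eta_p:\eta_q]$.
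\end{enumerate}
\end{theorem}

\begin{theorem}[geometry]\label{thm:geom}
Assume Condition \ref{cond} and $d\ge2$, and let $(g,\nabla,\nabla^*)$ be induced by $\DD$.
\begin{enumerate}
\item[(i)] The metric is $\mp(D^2\varphi+\alpha D\varphi D\varphi^\top)$ in the chart $\xi$, and $\mp(D^2\psi+\alpha D\psi D\psi^\top)$ in the chart $\eta$.
\item[(ii)] Both connections are projectively flat and have constant curvature $\lambda$. Up to parameterization, primal geodesics are straight in $\xi$ and dual geodesics are straight in $\eta$.
\item[(iii)] Suppose the dual geodesic from $q$ to $p$ exists. It is orthogonal at $q$ to the primal geodesic from $q$ to $r$ if and only if
\[
\DD[q:p]+\DD[r:q]=\DD[r:p].
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[converse]\label{thm:conv}
Let $(\mathcal M,g,\nabla,\nabla^*)$ be a statistical manifold of dimension $d\ge2$. Suppose $\nabla$ is projectively flat and has constant curvature $\lambda=\mp\alpha\neq0$.
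\begin{enumerate}
\item[(i)] Near each point there are a chart $\xi$ and a function $\varphi$, satisfying Condition \ref{cond}, whose $L^{(\pm\alpha)}$-divergence induces $(g,\nabla,\nabla^*)$. In particular, the dual chart $\eta$ and conjugate $\psi$ have all the properties in Theorems \ref{thm:dual} and \ref{thm:geom}.
\item[(ii)] This divergence is canonical: any two such pairs $(\xi,\varphi)$ give the same divergence on every connected open set where both are defined.
\end{enumerate}
\end{theorem}

The theorems are known, and our contribution is the proof. Lemma \ref{lem:key} gives the metric, the connection and the curvature without inverting a matrix or multiplying Christoffel symbols. The same lemma serves for the dual connection and for the converse, and it reduces uniqueness to the fact that a function with zero Hessian is affine. Besides calculus and the standard construction recalled in Section \ref{sec:notation}, we use only the Poincar\'e lemma and the existence of affine coordinates for a flat torsion-free connection.

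Several ingredients come from earlier work. From \cite{W18} we take the ratio in \eqref{eq:K}, the normalization of tangent planes by their constant terms, the injectivity argument for $\eta$, and the plan of proving the converse by showing that a $1$-form is closed. The function $(1-K)/\lambda$ below is Kurose's divergence \cite{K94,WY19}. Formulas equivalent to Lemma \ref{lem:key}(i)--(ii) are stated in \cite[Section 2]{WY19} as results of direct computation. Part (iii) of that lemma is the flat case of the invariance of the projective Hessian \cite{BEG94}. The reduction of the Pythagorean expression to four values of the cost goes back to \cite{PW18}.

\section{Dualistic structure of the $L^{(\pm\alpha)}$-divergence}

\subsection{Notations}\label{sec:notation}
For a function of two points $(q,p)$, an unprimed vector field acts on $q$ and a primed one acts on $p$. By Eguchi's construction \cite{E92}, a divergence induces a metric and a dual pair of torsion-free connections through
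\begin{equation}\label{eq:eguchi}
g(X,Z)=-XZ'\DD,\qquad g(\nabla_XY,Z)=-XYZ'\DD,\qquad g(\nabla^*_XY,Z)=-X'Y'Z\DD,
\end{equation}
evaluated on the diagonal $q=p$. Reversing the arguments of $\DD$ preserves $g$ and exchanges the connections. Duality means that $Xg(Y,Z)=g(\nabla_XY,Z)+g(Y,\nabla_X^*Z)$, so $g$ and $\nabla$ determine $\nabla^*$.

A connection is \emph{projectively flat} if it differs from a flat torsion-free connection by $-\tau(X)Y-\tau(Y)X$ for some $1$-form $\tau$. It has \emph{constant curvature} $\lambda$ if $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfies
\begin{equation}\label{eq:cc}
R(X,Y)Z=\lambda\bigl(g(Y,Z)X-g(X,Z)Y\bigr).
\end{equation}
The Hessian of a function $u$ with respect to $\nabla$ is $\Hess u(X,Y)=XYu-(\nabla_XY)u$.

\subsection{The tangent ratio}
In this subsection $\Phi$ may be any positive function on any open subset of $\mathbb{R}^d$. Its tangent plane at $p$ and its \emph{tangent ratio} are
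\begin{equation}\label{eq:K}
T_p(x)=\Phi(p)+D\Phi(p)\cdot(x-\xi_p),\qquad K_\Phi(q,p)=\frac{T_p(\xi_q)}{\Phi(q)}.
\end{equation}
Put $\tau=\mathrm{d}\Phi/\Phi$ and $h=D^2\Phi/\Phi$. Let $\nabla^\Phi$ be the projectively flat connection given on constant vector fields by
\begin{equation}\label{eq:conn}
\nabla^\Phi_XY=-\tau(X)Y-\tau(Y)X.
\end{equation}

\begin{lemma}\label{lem:key}
For $K=K_\Phi$, $\nabla=\nabla^\Phi$ and constant vector fields $X,Y,Z$, we have:
\begin{enumerate}
\item[(i)] $XZ'\log K=h(X,Z)$ and $XYZ'\log K=h(\nabla_XY,Z)$ on the diagonal;
\item[(ii)] $R(X,Y)Z=h(Y,Z)X-h(X,Z)Y$;
\item[(iii)] $D^2(\Phi u)=\Phi\,(\Hess u+uh)$ for every function $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v=\xi_q-\xi_p$. When $T_p(\xi_q)$ is differentiated in $p$, the first derivatives of $\Phi$ cancel and leave $D^2\Phi_p(v,Z)$. Thus
\[
Z'\log K=\frac{h_p(v,Z)}{1+\tau_p(v)}=h_p\bigl(v-\tau_p(v)v,\,Z\bigr)+O(|v|^3).
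\]
Applying $X$ and $XY$ to $v-\tau_p(v)v$ at $v=0$ gives $X$ and $\nabla_XY$ respectively.

(ii) By \eqref{eq:conn} we have $\nabla_Y(\Phi Z)=-(Z\Phi)Y$, so
\[
\nabla_X\nabla_Y(\Phi Z)=-(XZ\Phi)Y-(Z\Phi)\nabla_XY.
\]
The last term is symmetric in $X$ and $Y$. Antisymmetrize and divide by $\Phi$.

(iii) This is the product rule: $XY(\Phi u)=\Phi\bigl(XYu+\tau(X)Yu+\tau(Y)Xu\bigr)+u\,XY\Phi$.
\end{proof}

Now let $\Phi=e^{\alpha\varphi}$ satisfy Condition \ref{cond}, and write $K=K_\Phi$. Part (b) says that each $T_p$ is positive on $\Omega\cup\{0\}$, and \eqref{eq:L} becomes
\begin{equation}\label{eq:DK}
\DD[q:p]=-\frac1\lambda\log K(q,p).
\end{equation}
By (a), $\Phi/\lambda$ is strictly convex, so $(1-K)/\lambda>0$ off the diagonal. Hence $\DD\ge0$, with equality exactly on the diagonal. Comparing Lemma \ref{lem:key}(i) with \eqref{eq:eguchi} gives
\begin{equation}\label{eq:primal}
g=\frac{D^2\Phi}{\lambda\Phi},\qquad \nabla=\nabla^\Phi.
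\end{equation}

\section{Duality of the $L^{(\pm\alpha)}$-divergence}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The constant term $T_p(0)=\Phi(p)(1-\alpha D\varphi(\xi_p)\cdot\xi_p)$ is positive. Factoring it out gives $T_p(x)=T_p(0)(1+\alpha x\cdot\eta_p)$. With $\Psi(p):=1/T_p(0)$ we obtain
\begin{equation}\label{eq:sym}
K(q,p)=\frac{\Pi(q,p)}{\Phi(q)\Psi(p)},\qquad \Pi(q,p):=1+\alpha\xi_q\cdot\eta_p.
\end{equation}
In particular $\Pi>0$. Mixed derivatives of $\log K$ do not see the denominator, so on the diagonal
\begin{equation}\label{eq:mixed}
\lambda g(X,Z)=XZ'\log\Pi.
\end{equation}

If $\eta_p=\eta_q$, then \eqref{eq:sym} gives $K(q,p)K(p,q)=K(q,q)K(p,p)=1$. Thus $\DD[q:p]+\DD[p:q]=0$, and $p=q$. If $\mathrm{d}\eta(Z)=0$ at a point, then \eqref{eq:mixed} gives $g(\cdot,Z)=0$, so $Z=0$. By the inverse function theorem, $\xi\mapsto\eta$ is a diffeomorphism onto an open set.

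Setting $q=p$ in \eqref{eq:sym} shows that $\Psi=e^{\alpha\psi}$, as in the statement. The logarithm of \eqref{eq:sym} is then (i). Part (ii) restates that $\DD\ge0$ with equality on the diagonal.

For (iii), fix $q$. The function
\[
\eta_p\mapsto\Psi(p)K(q,p)=\frac{1+\alpha\xi_q\cdot\eta_p}{\Phi(q)}
\]
is affine. Since $K(q,\cdot)$ attains its extreme value $1$ at $q$, this function has the same value and gradient as $\Psi$ at $\eta_q$. It is therefore the tangent plane of $\Psi$ there. Its constant term and slope give
\[
\Psi\,(1-\alpha D\psi\cdot\eta)=1/\Phi>0,\qquad \Psi\,D\psi=\xi/\Phi,
\]
and the formula for $\xi$ follows. It also follows that $K(q,p)=K_\Psi(p,q)$, where $K_\Psi$ is formed in the chart $\eta$. So the reversed divergence is $-\frac1\lambda\log K_\Psi$, the $L^{(\pm\alpha)}$-divergence of $\psi$. Lemma \ref{lem:key}(i), applied to $\Psi$ on $\Omega'$, now gives
\begin{equation}\label{eq:dual}
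g=\frac{D^2\Psi}{\lambda\Psi},\qquad \nabla^*=\nabla^\Psi\qquad\text{in the chart }\eta.
\end{equation}
In particular, $D^2\Psi/\lambda$ is positive definite.
\end{proof}

\section{Geometric consequences}

\subsection{Dual projective flatness and curvatures}
\begin{proof}[Proof of Theorem \ref{thm:geom}(i)--(ii)]
Part (i) and projective flatness are contained in \eqref{eq:primal} and \eqref{eq:dual}. In both charts $h=\lambda g$, so Lemma \ref{lem:key}(ii) is \eqref{eq:cc} for both connections.

The geodesic equation of $\nabla^\Phi$ is $\ddot\xi=2\tau(\dot\xi)\dot\xi$, which says that $\Phi^{-2}\dot\xi$ is constant. Hence the primal geodesics are the straight segments in $\Omega$, traversed at a Euclidean speed proportional to $\Phi^2$. The same argument applies to $\nabla^\Psi$ on $\Omega'$.
\end{proof}

\subsection{Generalized Pythagorean theorem}
\begin{proof}[Proof of Theorem \ref{thm:geom}(iii)]
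Let $X$ be the tangent vector at $q$ with $\xi$-components $\xi_r-\xi_q$, and let $Z$ be the one with $\eta$-components $\eta_p-\eta_q$. These are positive multiples of the initial velocities of the two geodesics.

The function $\Pi$ is affine in the $\xi$-coordinates of its first argument and in the $\eta$-coordinates of its second. Its differences are therefore equal to its derivatives. Subtracting the first row from the second, and then the first column from the second, we get from \eqref{eq:mixed}
\[
\det\begin{pmatrix}\Pi(q,q)&\Pi(q,p)\\ \Pi(r,q)&\Pi(r,p)\end{pmatrix}
=\det\begin{pmatrix}\Pi&Z'\Pi\\ X\Pi&XZ'\Pi\end{pmatrix}\bigg|_{(q,q)}
=\lambda\,\Pi(q,q)^2\,g(X,Z).
\]
On the other hand, \eqref{eq:DK}, \eqref{eq:sym} and $\Phi(q)\Psi(q)=\Pi(q,q)$ give
\[
\DD[q:p]+\DD[r:q]-\DD[r:p]=\frac1\lambda\log\frac{\Pi(q,q)\Pi(r,p)}{\Pi(q,p)\Pi(r,q)}.
\]
This vanishes exactly when the determinant does, that is, when $g(X,Z)=0$.
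\end{proof}

\section{Projectively flat manifolds with constant curvatures}

\subsection{Dual coordinates and potential functions}
\begin{proof}[Proof of Theorem \ref{thm:conv}(i)]
Take affine coordinates $\xi$ for a flat connection projectively equivalent to $\nabla$, ranging over a ball centered at the given point $\xi=0$. For constant vector fields we have
\[
\nabla_XY=A_XY:=-\tau(X)Y-\tau(Y)X
\]
for some $1$-form $\tau$. Since $\tr A_X=-(d+1)\tau(X)$ and $R(X,Y)=X(A_Y)-Y(A_X)+[A_X,A_Y]$, we get
\[
\tr R(X,Y)=-(d+1)\,\mathrm{d}\tau(X,Y).
\]
By \eqref{eq:cc}, this trace equals $\lambda(g(Y,X)-g(X,Y))=0$. The Poincar\'e lemma gives $\tau=\mathrm{d}\Phi/\Phi$ with $\Phi>0$, so $\nabla=\nabla^\Phi$.

Now compare Lemma \ref{lem:key}(ii) with \eqref{eq:cc}. Given $Y\ne0$, choose $X$ linearly independent of $Y$, which is possible since $d\ge2$. The coefficients of $X$ give $h(Y,Z)=\lambda g(Y,Z)$. Hence $\varphi=\frac1\alpha\log\Phi$ satisfies Condition \ref{cond}(a), and it satisfies (b) on a smaller ball. By \eqref{eq:primal}, its divergence induces $g$ and $\nabla$, and therefore also $\nabla^*$.
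\end{proof}

\subsection{Canonical divergence}
\begin{proof}[Proof of Theorem \ref{thm:conv}(ii)]
Let $(\xi,\varphi)$ and $(\tilde\xi,\tilde\varphi)$ induce the given structure on a connected open set $V$. By \eqref{eq:primal} and Lemma \ref{lem:key}(iii), a function $u$ on $V$ satisfies
\begin{equation}\label{eq:intrinsic}
\Phi u\text{ is affine in }\xi
\iff \Hess u+\lambda ug=0
\iff \tilde\Phi u\text{ is affine in }\tilde\xi.
\end{equation}
Fix $p\in V$. An affine function is determined by its value and differential at $p$. So $K_\Phi(\cdot,p)=T_p/\Phi$ is the only solution of the middle equation with $u(p)=1$ and $\mathrm{d}u(p)=0$. The same is true of $K_{\tilde\Phi}(\cdot,p)$. Thus $K_\Phi=K_{\tilde\Phi}$ on $V\times V$, and the divergences agree by \eqref{eq:DK}.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 19]{W18} considers affine changes of $\xi$, which account for all choices once the auxiliary flat connection is fixed. The argument above also covers a change of that connection. Taking $u=1/\tilde\Phi$ and $u=\tilde\xi^i/\tilde\Phi$ in \eqref{eq:intrinsic} shows that the general change of chart is linear fractional. Non-affine changes do occur. On the unit sphere, every gnomonic chart works locally with $\lambda=1$ and $\Phi=\sqrt{1+|\xi|^2}$, and in each of them $K$ is the cosine of the distance.
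\end{remark}

\begin{remark}
In \cite{W18} both connections are assumed to be projectively flat, while Theorem \ref{thm:conv} assumes this only for $\nabla$. As noted in \cite{WY19}, the remaining assumption can also be dropped, because a statistical manifold of constant curvature is known to be projectively flat; see \cite[Section 2]{KO22}. We have not used that fact.
\end{remark}

\end{document}
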